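\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\allowdisplaybreaks

\begin{document}

\title[Persistence exponents in cones]{Persistence exponents for heavy-tailed
random walks with drift in polyhedral cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

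\begin{abstract}
We find the polynomial rate of decay of the probability that a heavy-tailed
random walk stays in a polyhedral cone. The drift may point in any direction,
and the coordinates of a step may be dependent, as long as their joint tails
have logarithmic asymptotics. The exponent is the least cost of an ordered list
of big jumps. We evaluate it for any number of ordered random walks with
arbitrary drifts and tail indices larger than two. It turns out that, even when
the decay is polynomial, no bounded number of big jumps need account for it.
\end{abstract}

\maketitle

\section{Introduction}

Questions about particles that avoid each other, or about several queues that
remain busy together, lead to the exit time of a random walk from a cone. With
heavy-tailed steps one expects a long stay in the cone to be produced by big
jumps. However, a jump that takes the walk away from one face of the cone may
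carry it through another. Whether a jump is helpful therefore depends on the room
created by the drift, by the ordinary fluctuations, and by the earlier jumps.
In this paper we determine the outcome of this interaction for polyhedral cones.

Let $Z,Z_1,Z_2,\dots$ be independent and identically distributed random vectors
in $\R^d$, and let $S_n=Z_1+\dots+Z_n$. Given finitely many vectors $a_f$,
$f\in F$, we write $x^f=\langle a_f,x\rangle$ and consider the cone
\[
 K=\{x\in\R^d:\ x^f>0 \text{ for all } f\in F\},
\]
which is assumed to be nonempty. For $x\in K$ let
$\tau_x=\inf\{n\ge1: x+S_n\notin K\}$. The problem is to show that
\begin{equation}\label{e:theta}
 \theta=\lim_{n\to\infty}\frac{-\log P(\tau_x>n)}{\log n}
\end{equation}
exists, and to identify it. This limit is called the persistence exponent. Two
examples will accompany us.

\begin{exmp}[Orthant]
If $K=(0,\infty)^d$, then $\tau_x$ is the first time at which one of $d$ queues
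with dependent inputs becomes empty.
\end{exmp}

\begin{exmp}[Ordered random walks]\label{ex:weyl}
Let $K=\{x_1<\dots<x_d\}$ and $Z=(m_1+\zeta_1,\dots,m_d+\zeta_d)$, where the
$\zeta_p$ are independent copies of a centered random variable $\zeta$. Then
$\tau_x>n$ means that $d$ independent walkers with drifts $m_1,\dots,m_d$ keep
their order for $n$ steps.
\end{exmp}

Much is known when the tails are sufficiently light. For zero drift,
\citet{DW15} found the exact asymptotics of $P(\tau_x>n)$ under a moment
condition that depends on the cone. Walks with drift and exponential moments are
treated by \citet{D14} and \citet{GR16}, and a drift along the boundary of the
quadrant by \citet{NW26}. Example \ref{ex:weyl} with equal drifts was studied by
\citet{EK08} and \citet{DW10}, and its Brownian version was solved for all drift
vectors by \citet{PR08}.

For heavy tails the one-dimensional problem is well understood; see
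\citet{Do89} and \citet{DS13}. In higher dimensions the two works closest to
ours are the following. \citet{DW12} obtained exact asymptotics in Example
\ref{ex:weyl} for equal drifts and a tail index in $(d-2,d-1)$. They also
described the answer for smaller non-integer indices, where several ordered big
jumps are needed. \citet{BPZ22} showed that a heavy-tailed sample average stays in a
convex set away from its mean by making of the order of $\log n$ big jumps, with a
probability of lognormal type. To our knowledge, the exponent \eqref{e:theta} has
not been found for heavy-tailed walks with a general drift, even in Example
\ref{ex:weyl}.

Theorem \ref{t:main} below identifies $\theta$ for every polyhedral cone and every
drift. Theorem \ref{t:weyl} turns this description into a finite computation for
ordered walks, and so gives the heavy-tailed counterpart of the exponents of
\citet{PR08}. Our results are on the logarithmic scale; the factor $n^{o(1)}$ is
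not identified.

The upper bound is a large deviation estimate for the list of big jumps. Large
deviations for point processes of large values that retain their order appear in
\citet{HS10}, and sample path large deviations with several big jumps in
\citet{RBZ19}. In those papers all the large values are of one order of
magnitude. Here both their times and their sizes range over all powers of $n$.

\section{Moments and tail behavior}\label{s:ass}

Throughout the paper, the law of $Z$ is not concentrated on an affine hyperplane,
and the means $\mu^f=EZ^f$ are finite. We split $F$ into $F_+$, $F_0$ and $F_-$
according to the sign of $\mu^f$, and put
\[
 b^f=1/2 \text{ for } f\in F_0,\qquad b^f=1 \text{ for } f\notin F_0 .
\]
Thus $S_n^f$ is typically of order $n^{b^f}$. Our standing moment assumption is
that
\begin{equation}\label{e:mom}
 E|Z^f|^{\kappa/b^f}<\infty\quad\text{for some $\kappa>1$ and all $f\in F$.}
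\end{equation}
Inequalities and maxima of vectors in $\R^F$ are taken coordinatewise. We write
$K_L=\{x: x^f\ge L \text{ for all } f\}$, and $C$ denotes a finite constant whose
value may vary.

The joint tails of a step are described as follows. Let
$\ell(v)=\operatorname{sgn}(v)\log(1+|v|)$. For $y\in\R^F$ define, with $n$ running
through the real numbers,
\begin{equation}\label{e:Lambda}
 \Lambda_*(y)=\lim_{\delta\downarrow0}\liminf_{n\to\infty}
 \frac{-\log P\big(\ell(Z^f)\ge (y^f-\delta)\log n \text{ for all } f\big)}{\log n}
 \in[0,\infty].
\end{equation}
Define $\Lambda^*(y)$ in the same way with $\limsup$ in place of $\liminf$. A
positive $y^f$ asks for a gain of at least about $n^{y^f}$ in the distance to the face
$f$, and a negative $y^f$ tolerates a loss of about $n^{|y^f|}$. When the two functions
agree we denote them by $\Lambda$. This agreement is a condition of the type used in
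multivariate extreme value theory by \citet{WT13} and \citet{dV16}. It does not
require regular variation.

The ordinary fluctuations enter through Brownian exponents. Let $B$ be a Brownian
motion in $\R^{F_0}$ with the covariance matrix of $(Z^f)_{f\in F_0}$. For
$A\subset F_0$ put
\[
 g_A(T)=P\big(B^f(t)>-1\text{ for all } t\le T,\ f\in A\big).
\]
There is a number $\beta(A)\in[0,\infty)$ such that
\begin{equation}\label{e:beta}
 C^{-1}T^{-\beta(A)}\le g_A(T)\le CT^{-\beta(A)},\qquad T\ge1;
\end{equation}
see the Appendix. Clearly $\beta(\emptyset)=0$, and $\beta(A)$ increases with $A$.

\section{Why do the order and the timing of the jumps matter?}\label{s:heur}

This section is heuristic and is not used in the proofs. We look at two cases of
Example \ref{ex:weyl}, where $P(\zeta>t)\approx t^{-\alpha}$ with $\alpha>2$ and the
left tail is light.

\subsection{Three walkers}
Suppose that $m_1>m_2$ and $m_3>m_2$. To escape from walker 1, walker 2 needs an
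early jump of size $n$. Walker 3 is in the way, since its favorable drift has not
had time to act. So walker 3 has to jump first, and the probability is about
$n^{-2\alpha}$. Measured in powers of $n$, the two jumps have the same time and the
same size. Only their order separates a surviving path from one that leaves the
cone.

\subsection{A group below a faster walker}
Suppose that $j+1$ driftless walkers lie below a walker with positive drift.
Keeping the group ordered from time $t$ to time $t^2$ by ordinary fluctuations has
probability about $t^{-j(j+1)/4}$. At time $t$ there is room of order $t$ above the
group. Its top walker jumps into this room at some time of order $t$ with
probability about $t^{1-\alpha}$, and is then out of reach of the others until time
$t^2$. This gains a factor $t^{j/2}$. If $j/2>\alpha-1$, the jump is profitable at
every scale. We should then expect jumps near the times $\dots,n^{1/8},n^{1/4},n^{1/2}$,
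of the order of $\log\log n$ in all.

We will therefore describe a path by an ordered list of jumps, with times and
sizes measured in powers of $n$. To keep the list finite, the clock is started at
time $n^\vep$.

\section{Persistence exponents: the main result}\label{s:main}

Fix $0<\vep<1$. An \emph{$\vep$-strategy} is a finite, possibly empty, list
\[
 \xi=\big((s_1,y_1),\dots,(s_N,y_N)\big),\qquad
 \vep\le s_1\le\dots\le s_N\le1,\quad y_j\in\R^F .
\]
Put $s_0=\vep$ and $s_{N+1}=1$. The vector of \emph{heights} after $j$ jumps is
\[
 h_j=(\vep b)\vee y_1\vee\dots\vee y_j,\qquad 0\le j\le N .
\]
The strategy is \emph{admissible} if
\begin{align}
 -y_j&\le h_{j-1}\vee(s_jb), && 1\le j\le N,\label{e:A1}\\
 h_j^f&\ge s_{j+1}, && 0\le j\le N,\ f\in F_-.\label{e:A2}
\end{align}
Condition \eqref{e:A1} says that there is room for each jump. Condition
\eqref{e:A2} says that an adverse drift never uses up the distance gained. The
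faces that constrain the ordinary fluctuations at time $n^s$ are
\[
 A_\xi(s)=\{f\in F_0:\ h_j^f<s/2\},\qquad s_j\le s<s_{j+1}.
\]
The cost of an admissible strategy is
\begin{equation}\label{e:cost}
 J_*(\xi)=\sum_{j=1}^N\big(\Lambda_*(y_j)-s_j\big)^+
 +\int_\vep^1\beta\big(A_\xi(s)\big)\,ds ,
\end{equation}
and $J_*(\xi)=\infty$ if $\xi$ is not admissible. Let $\theta_*(\vep)$ be the
infimum of $J_*$ over all $\vep$-strategies. Define $J^*$ and $\theta^*(\vep)$ in
the same way from $\Lambda^*$.

\begin{thm}\label{t:main}
Under the assumptions of Section \ref{s:ass} there is $L>0$ such that, for all
$x\in K_L$ and $0<\vep<1$,
\begin{equation}\label{e:main}
 \theta_*(\vep)\le\liminf_{n\to\infty}\frac{-\log P(\tau_x>n)}{\log n}
 \le\limsup_{n\to\infty}\frac{-\log P(\tau_x>n)}{\log n}
 \le\frac{\theta^*(\vep)}{1-\vep}.
\end{equation}
Suppose that $\theta_*(\vep)=\theta^*(\vep)$ for all $\vep$, as is the case when
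$\Lambda_*=\Lambda^*$. Then the limit \eqref{e:theta} exists for all $x\in K_L$, and
\[
 \theta=\lim_{\vep\downarrow0}\theta_*(\vep)\in[0,\infty].
\]
\end{thm}

\begin{rem}\label{r:start}
The first inequality is proved for all $x\in K$. By the Markov property, the whole
theorem therefore holds for every $x$ from which the walk can reach $K_L$ without
leaving $K$. Some such restriction is needed, since a walk started near the apex
may have to exit at its first step.
\end{rem}

\subsection*{Proof of Theorem \ref{t:main}}
The second statement follows from \eqref{e:main} by letting $\vep\downarrow0$. The
proof of \eqref{e:main} uses three lemmas, which are established afterwards.

We begin with the first inequality. Fix $\gamma\in(1/\kappa,1)$ and put
$u_t=t\vee n^\vep$. A time $t\le n$ is called \emph{big} if
$|Z_t^f|>u_t^{\gamma b^f}$ for some $f$. By \eqref{e:mom},
\begin{equation}\label{e:big}
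 P(t\text{ is big})\le Cu_t^{-\gamma\kappa},\qquad
 \sum_{t\le n}P(t\text{ is big})\le Cn^{-\vep(\gamma\kappa-1)} .
\end{equation}
Let $t_1<\dots<t_{\nu_n}$ be the big times. They define a random $\vep$-strategy
\[
 \Xi_n=\Big(\frac{\log u_{t_j}}{\log n},\
 \Big(\frac{\ell(Z_{t_j}^f)}{\log n}\Big)_{f\in F}\Big)_{1\le j\le\nu_n}.
\]
The strategies with at most $N$ jumps and all $|y_j^f|\le H$ form a finite union of
compact sets. By Markov's inequality, the probability that $\Xi_n$ has an entry
$|y_j^f|>H$ is $O(n^{1-H})$. Cover each compact set by finitely many of the
neighborhoods provided by Lemma \ref{l:local}, and let $H\to\infty$. This gives
\begin{equation}\label{e:upperN}
 \limsup_{n\to\infty}\frac{\log P(\tau_x>n,\ \nu_n\le N)}{\log n}
 \le-\inf\{J_*(\xi):\ \xi\text{ has at most $N$ jumps}\}.
\end{equation}
By \eqref{e:big} and independence,
$P(\nu_n>N)\le(Cn^{-\vep(\gamma\kappa-1)})^{N+1}$. Letting $N\to\infty$ proves the
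first inequality.

For the last inequality we introduce a relation between vectors
$v,v'\in(0,\infty)^F$. For $0\le c<\infty$, write $v\Rightarrow_cv'$ if the following
holds. For every $\eta\in(0,1)$ and all large real $n$ there is a nonrandom time
$T$ such that
\[
 P\big(\tau_x>T,\ x^f+S_T^f\ge n^{(1-\eta)v'^f}\text{ for all } f\big)\ge n^{-c-\eta}
\]
whenever $x^f\ge n^{v^f}$ for all $f$. If $v\Rightarrow_cv'$ and
$v'\Rightarrow_{c'}v''$, then $v\Rightarrow_{c+c'}v''$. To see this, use the Markov
property and apply the second relation with $n^{1-\eta}$ in place of $n$.

Let $\xi$ be an $\vep$-strategy with $c=J^*(\xi)<\infty$. By \eqref{e:A2}, Lemma
\ref{l:stretch} leads from $h_j\vee(s_jb)$ to $h_j\vee(s_{j+1}b)$, at the cost
$\int_{s_j}^{s_{j+1}}\beta(A_\xi(s))\,ds$. By \eqref{e:A1}, Lemma \ref{l:jump} leads from
$h_{j-1}\vee(s_jb)$ to $h_j\vee(s_jb)$, at the cost $(\Lambda^*(y_j)-s_j)^+$. Hence
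$\vep b\Rightarrow_cb$.

Let $G_m=\{x: x^f\ge m^{b^f}\text{ for all } f\}$. Take $\eta<1-\vep$ and put
$\vep'=\vep/(1-\eta)$ and $c'=(c+\eta)/(1-\eta)$. We have shown that there is
$m_0>1$ such that, for $m\ge m_0$, the walk moves inside $K$ from any point of
$G_{m^{\vep'}}$ to $G_m$ with probability at least $m^{-c'}$. Apply this at those of
the scales $m,m^{\vep'},m^{(\vep')^2},\dots$ that are at least $m_0$, starting with the
smallest. From any $x\in G_{m_0}$ the walk then reaches $G_m$ inside $K$ with
probability at least $m^{-c'/(1-\vep')}$.

By the law of large numbers and Kolmogorov's inequality,
\begin{equation}\label{e:tight}
 T^{-b^f}\max_{t\le T}|S_t^f|,\quad T\ge1,\quad\text{is tight for every } f .
\end{equation}
So a walk started in $G_m$ survives $m^{1-\eta}$ steps with probability tending to
one, uniformly in its starting point. Consequently,
\begin{equation}\label{e:lower}
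 \limsup_{n\to\infty}\frac{-\log P(\tau_x>n)}{\log n}
 \le\frac{c'}{(1-\vep')(1-\eta)},\qquad x\in G_{m_0}.
\end{equation}

It remains to remove the dependence of $m_0$ on $(\vep,\xi,\eta)$. If no strategy
has finite cost $J^*$, for any $\vep$, there is nothing to prove. Otherwise fix one
triple as above and let $L$ be the corresponding $m_0$. From $x\in K_L\subset G_L$
the walk reaches every $G_m$ inside $K$ with positive probability. Therefore the
bound in \eqref{e:lower} holds at $x$ for all triples. Let $\eta\downarrow0$ and take the
infimum over $\xi$. \hfill$\square$

\begin{lem}\label{l:local}
Let $\xi$ be an $\vep$-strategy with $N$ jumps. Let $O_\rho$ be the set of
$\vep$-strategies with $N$ jumps whose entries differ from those of $\xi$ by less
than $\rho$. Then, for every $x\in K$,
\[
 \lim_{\rho\downarrow0}\limsup_{n\to\infty}
 \frac{\log P(\tau_x>n,\ \Xi_n\in O_\rho)}{\log n}\le-J_*(\xi).
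\]
\end{lem}

\begin{proof}
Let $\hat Z_t=Z_t\one\{t\text{ is not big}\}$, with partial sums $\hat S_t$. By
\eqref{e:big} and H\"older's inequality, $E\hat Z_t^f\to\mu^f$ as $n\to\infty$,
uniformly in $t$, and
\begin{equation}\label{e:bias}
 |E\hat Z_t^f|\le Cu_t^{-\gamma\kappa/2}\le Ct^{-1/2},\qquad f\in F_0 .
\end{equation}
The summands of $\hat S_t^f$ are bounded by $u_t^{\gamma b^f}$. Its variance is at
most $Ct$ for $f\in F_0$, and at most $Ctu_t^\gamma$ otherwise. Bernstein's inequality
shows that, outside an event whose probability is smaller than every power of $n$,
we have for all $t\le n$
\begin{equation}\label{e:good}
 |\hat S_t^f|\le u_t^{1/2}\log n\ \ (f\in F_0),\qquad
 |\hat S_t^f-\mu^ft|\le|\mu^f|u_t/2\ \ (f\notin F_0).
\end{equation}
Put $t_0=0$ and $t_{N+1}=n+1$. For large $n$, on the event
$\{\tau_x>n,\ \Xi_n\in O_\rho\}$,
\begin{equation}\label{e:pos}
 0<x^f+S_t^f\le n^{h_j^f+2\rho}+\hat S_t^f,\qquad t_j\le t<t_{j+1}.
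\end{equation}

Suppose first that $\xi$ is not admissible. We claim that, for small $\rho$ and large
$n$, this event is incompatible with \eqref{e:good}. Indeed, survival at time $t_j$
gives
\[
 -Z_{t_j}^f<x^f+S_{t_j-1}^f\le n^{h_{j-1}^f+2\rho}+Cn^{b^fs_j+\rho}\log n .
\]
If \eqref{e:A1} fails for $j$ and $f$, the left side is at least $n^{-y_j^f-\rho}-1$,
a contradiction. If \eqref{e:A2} fails for $j$ and $f$, then $s_{j+1}>h_j^f\ge\vep$, so
$t_{j+1}\ge n^{s_{j+1}-\rho}$. At $t=t_{j+1}-1$ we have $\hat S_t^f\le-|\mu^f|t/2$, which
contradicts \eqref{e:pos}. This proves the lemma for such $\xi$.

Now let $\xi$ be admissible. We sum over the possible sets
$\cT=\{t_1<\dots<t_N\}$ of big times, that is, over those with
$|\log u_{t_j}/\log n-s_j|<\rho$ for all $j$. For each $\cT$ we will construct an event
$E_\cT$ that depends only on $(Z_t)_{t\notin\cT}$, and that occurs if $\tau_x>n$,
$\Xi_n\in O_\rho$ and $\cT$ is the set of big times. Independence and \eqref{e:big}
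then bound $P(\tau_x>n,\ \Xi_n\in O_\rho)$, for large $n$, by
\[
 \max_\cT P(E_\cT)\prod_{j=1}^N\min\Big\{1,\ n^{s_j+\rho}
 P\big(\ell(Z^f)\ge(y_j^f-\rho)\log n\text{ for all } f\big)\Big\}.
\]
By \eqref{e:Lambda}, the product accounts for the sum in \eqref{e:cost}. It remains
to obtain the integral from $P(E_\cT)$, and for this we may assume that
$F_0\ne\emptyset$.

Fix $\cT$, and let $V_t$ be the sum of the $\hat Z_{t'}$ over $t'\le t$,
$t'\notin\cT$. Let $R\ge2$ be an integer. Consider the blocks $(R^i,R^{i+1}]$,
$i_0\le i<i_1$, that are contained in $[n^\vep,n]$, and put
\begin{align*}
 M_i&=1+R^{-i/2}\max_{f\in F_0}|V^f_{R^i}|,\\
 U_i&=R^{-(i+1)/2}\max_{f\in F_0}\ \max_{R^i<t\le R^{i+1}}|V_t^f-V^f_{R^i}| .
\end{align*}
Then $M_{i+1}\le1+M_i/\sqrt R+U_i$. By \eqref{e:bias} and the inequalities of Doob and
Rosenthal, every moment of $U_i$ and of $M_{i_0}$ is bounded uniformly in $n$, $i$, $R$
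and $\cT$.

If the $i$th block meets $\cT$, let $A_i=\emptyset$. Otherwise it lies between some
$t_j$ and $t_{j+1}$, and we let $A_i=\{f\in F_0: n^{h_j^f+2\rho}\le R^{i/2}\}$. By
\eqref{e:pos} we may take $E_\cT=\bigcap_iE_i$, where
\[
 E_i=\big\{V_t^f-V^f_{R^i}>-M_iR^{i/2}\text{ for all } R^i<t\le R^{i+1},\ f\in A_i\big\}.
\]
Let $\cG_i$ be the $\sigma$-field generated by the first $R^i$ steps. By \eqref{e:big},
the probability that any step is truncated tends to zero. Apply Donsker's theorem,
with $M_i$ replaced by each of the finitely many values that $\lceil M_i\rceil$ takes on
$\{M_i\le\sqrt R\}$. On that event we obtain, for $n$ large depending on $R$,
\[
 P(E_i\mid\cG_i)\le2g_{A_i}\big(R/(18M_i^2)\big)\le C(M_i^2/R)^{\beta(A_i)},
\]
with $C$ independent of $R$. Let $q=2\beta(F_0)+2$ and $\eta\in(0,1)$. We claim that
\begin{equation}\label{e:lyap}
 E\big[M_{i+1}^q\one_{E_i}\mid\cG_i\big]\le C_\eta R^{-(1-\eta)\beta(A_i)}M_i^q ,
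\end{equation}
with $C_\eta\ge1$ independent of $R$. On $\{M_i\le\sqrt R\}$ this follows from
$M_{i+1}\le2+U_i$ and H\"older's inequality. On $\{M_i>\sqrt R\}$ it follows from
$M_{i+1}\le(2+U_i)M_i/\sqrt R$.

Choose $R$ so large that $C_\eta\le R^\eta$. Since $M_{i_1}\ge1$, iteration of
\eqref{e:lyap} gives
\[
 P(E_\cT)\le Cn^\eta R^{-(1-\eta)\sum_i\beta(A_i)} .
\]
Write $R^i=n^s$. If $s$ is at a distance greater than $5\rho$ from all the numbers
$s_j$ and $2h_j^f$, then $A_i=A_\xi(s)$ for large $n$. Hence, uniformly in $\cT$,
\[
 \frac{\log R}{\log n}\sum_i\beta(A_i)\ge\int_\vep^1\beta(A_\xi(s))\,ds-C\rho-o(1).
\]
Letting $n\to\infty$, and then $\eta,\rho\downarrow0$, completes the proof.
\end{proof}

\begin{lem}\label{l:stretch}
Let $0<s\le s'\le1$ and $v\ge sb$, and suppose that $v^f\ge s'$ for all $f\in F_-$.
Then $v\Rightarrow_cv\vee(s'b)$ with
\[
 c=\int_s^{s'}\beta\big(\{f\in F_0: v^f<r/2\}\big)\,dr .
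\]
\end{lem}

\begin{proof}
We may assume that $s<s'$. Fix $\eta\in(0,1)$. For an integer $R\ge2$, a number $H$ and
$A\subset F_0$, let $E(i,A)$ be the event that, for all $t\le R^{i+1}$,
\begin{align*}
 &|S_t^f-\mu^ft|\le|\mu^f|R^i/2, && f\notin F_0,\\
 &|S_t^f|<HR^{i/2}, && f\in F_0,\\
 &S_t^f>-R^{i/2}\ \text{ and }\ S^f_{R^{i+1}}>R^{(i+1)/2}, && f\in A .
\end{align*}
By Lemma \ref{l:BM}, Donsker's theorem and the law of large numbers, we can choose
first $R$ and then $H$ so that $P(E(i,A))\ge R^{-\beta(A)-\eta/2}$ for all $A$ and all
large $i$.

Put $\lambda=1-\eta/2$. Let $i_0$ and $i_1$ be the largest integers with
$R^{i_0}\le n^{\lambda s}$ and $R^{i_1}\le n^{\lambda s'}$, and let
$A_i=\{f\in F_0: n^{\lambda v^f}<R^{i/2}\}$. Run the walk through consecutive blocks of
lengths $R^{i+1}$, $i_0\le i<i_1$, and require the increments in the $i$th block to
satisfy $E(i,A_i)$. This has probability at least
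\[
 \prod_iR^{-\beta(A_i)-\eta/2}\ge n^{-\lambda c-\eta/2-o(1)} .
\]
We check that, for large $n$, such a path stays in $K$ and ends where it should.

If $f\in F_-$, the displacement is throughout $O(R^{i_1})=o(n^{v^f})$. If $f\in F_+$,
the largest loss within the first block is $O(R^{i_0})=o(n^{v^f})$. Each block ends with
a gain of at least $\mu^fR^{i+1}/2$, which covers the largest loss within the next
block. The final position is at least $x^f+\mu^fR^{i_1}/2$.

Finally, let $f\in F_0$. Note that $A_{i_0}=\emptyset$. As long as $f\notin A_i$, the total
displacement is $O(n^{\lambda v^f})$. So the position stays above $n^{v^f}/2$, which
exceeds $R^{(i+1)/2}$. Once $f\in A_i$, each block starts above $R^{i/2}$, stays
positive, and ends with a gain of at least $R^{(i+1)/2}$. In either case the final
position is at least $\max(n^{v^f}/2,R^{i_1/2})$. Since $R^{i_1}\ge n^{\lambda s'}/R$, the
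lemma follows.
\end{proof}

\begin{lem}\label{l:jump}
Let $s>0$, $v\ge sb$, $-y\le v$ and $\Lambda^*(y)<\infty$. Then
$v\Rightarrow_cv\vee y$ with $c=(\Lambda^*(y)-s)^+$.
\end{lem}

\begin{proof}
Fix $\eta\in(0,1)$, put $\lambda=1-\eta/2$, and take $0<\delta<\frac\eta2\min_fv^f$.
The event
\[
 Q_t=\{\ell(Z_t^f)\ge(\lambda y^f-\delta)\log n\text{ for all } f\}
\]
has probability $\pi\ge n^{-\lambda\Lambda^*(y)-o(1)}$, by the definition of $\Lambda^*$
applied to $n^\lambda$. On $Q_t$, for large $n$, we have $Z_t^f\ge-n^{v^f}/4$ for all $f$,
and $Z_t^f\ge n^{(1-\eta)y^f}$ whenever $y^f>v^f$.

Let $T=\lceil\min(n^{\lambda s},1/(4\pi))\rceil$. For $t\le T$ consider the event that
$Q_t$ occurs, that $Q_{t'}$ fails for all other $t'\le T$, and that for every $f$ the
partial sums of the $Z_{t'}^f$ over $t'\le T$, $t'\ne t$, are at most $n^{v^f}/2$ in absolute
value. These $T$ events are disjoint. By \eqref{e:tight}, each has probability at least
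$\pi(1-(T-1)\pi-o(1))\ge\pi/2$. On each of them the walk stays in $K$ and is in the
required position at time $T$. Their total probability is at least
$T\pi/2\ge n^{-\lambda c-o(1)}$.
\end{proof}

\section{First applications}

We look at two opposite situations. In the first, one jump can clear all the
faces. In the second, every jump away from one face is a jump towards another.

\subsection{Jumps into the interior}
The hypothesis of the next result holds, for example, if $Z$ is multivariate
regularly varying with index $\alpha$ and its tail measure charges $K$.

\begin{cor}
Suppose that $P(|Z|>t)$ and $P(Z\in K_t)$ are both $t^{-\alpha+o(1)}$ as $t\to\infty$,
with $\alpha>2$. Then, for every $x\in K$,
\[
 \theta=\alpha\ \text{ if } F_-\ne\emptyset,\qquad
 \theta=\min\{\beta(F_0),\alpha/2\}\ \text{ if } F_-=\emptyset .
\]
\end{cor}

\begin{proof}
Here $\Lambda(y)=\alpha\max_f(y^f)^+$, and Remark \ref{r:start} applies. The upper
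bounds on $\theta$ come from the empty strategy, or from one jump at time $\vep$ with
all coordinates equal to $1$ or to $1/2$.

For the lower bounds take an admissible strategy and let $z_j=\max_fy_j^f$. Suppose that
$F_-\ne\emptyset$, and put $\bar z_j=\max(\vep,z_1,\dots,z_j)$. By \eqref{e:A2},
$s_j\le\bar z_{j-1}$ and $\bar z_N\ge1$. The cost is thus at least
$\sum_j\alpha(\bar z_j-\bar z_{j-1})\ge\alpha(1-\vep)$. If $F_-=\emptyset$, note that
$A_\xi(s)=F_0$ outside the intervals $[s_j,2z_j]$, and that
$(\alpha z_j-s_j)^+\ge\frac\alpha2(2z_j-s_j)^+$. So the cost is at least
$(1-\vep)\min\{\beta(F_0),\alpha/2\}$.
\end{proof}

\subsection{Competing coordinates}
Let $K=(0,\infty)^2$, $0<\omega<1$, and $P(Y>t)=t^{-\alpha}$ for $t\ge1$, with $\alpha>1$.
Let $Z$ equal $(Y-m,-Y^\omega-m)$ or $(-Y^\omega-m,Y-m)$ according to an independent fair
coin. The constant $m$ is so large that both drifts are negative.

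\begin{cor}
For all $x\in K_L$ with $L$ large enough,
\[
 \theta=2\alpha+(\alpha-1)\frac{\omega}{1-\omega}.
\]
\end{cor}

\begin{proof}
Directly from \eqref{e:Lambda}, $\Lambda(y)$ is the infimum of $\alpha z$ over those
$z\ge0$ for which $y\le(z,-\omega z)$ or $y\le(-\omega z,z)$. It is therefore enough to
consider jumps of these two forms, each of which raises the height of one coordinate
to its size $z$. Let $\vep=z_0<z_1<\dots<z_k$ be the successive heights of a coordinate.
By \eqref{e:A2}, $z_k\ge1$, and the jump to $z_i$ occurs no later than $z_{i-1}$. These
jumps cost at least
\begin{equation}\label{e:leap}
 \sum_{i=1}^k(\alpha z_i-z_{i-1})=\alpha z_k+(\alpha-1)\sum_{i=1}^{k-1}z_i-\vep .
\end{equation}
Let $i\ge1$ and $\omega^i>\vep$. Applying \eqref{e:A1} and \eqref{e:A2} to the first jump
of size at least $\omega^{i-1}$, we find an earlier jump with size in
$[\omega^i,\omega^{i-1})$. Adding \eqref{e:leap} over the two coordinates, we see that the
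cost is at least $2\alpha+(\alpha-1)\sum_{i\ge1:\,\omega^i>\vep}\omega^i-2\vep$.

For $\vep=\omega^{N+1}$ this value is attained. Make jumps of sizes
$\omega^N,\dots,\omega,1,1$ in alternate coordinates, each at the time given by the
previous height of its coordinate. Now let $N\to\infty$.
\end{proof}

\section{Ordered random walks}\label{s:weyl}

We return to Example \ref{ex:weyl}, with $d\ge2$ and arbitrary real drifts
$m_1,\dots,m_d$. We assume that the limits
\begin{equation}\label{e:tails}
 \alpha_\pm=\lim_{t\to\infty}\frac{-\log P(\pm\zeta>t)}{\log t}\in(2,\infty]
 \quad\text{exist, and that}\quad \alpha=\alpha_+\wedge\alpha_-<\infty .
\end{equation}
We use the convention $\infty\cdot0=0$.

A pair $I=(l,r)\in\{1,\dots,d\}^2$ will record that the walkers below $l$ have jumped
down and the walkers above $r$ have jumped up. Its weight is
\[
 w(I)=\alpha_-(l-1)+\alpha_+(d-r).
\]
Let $\cI$ be the set of pairs of finite weight such that
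$m_l\le m_{l+1}\le\dots\le m_r$. The last condition is void if $l\ge r$. A \emph{group}
in $\{l,\dots,r\}$ is a maximal set of consecutive walkers in this range with equal
drifts. Put
\[
 c(l,r)=\sum_{\text{groups }\Gamma}\ \sum_{j=1}^{|\Gamma|-1}\min\{j/2,\ \alpha-1\},
\]
which is zero if $l\ge r$. For $I=(l,r)$ and $I'=(l',r')$ in $\cI$ let
\[
 D(I,I')=(\alpha_+-1)(r'-r)^++(\alpha_--1)(l-l')^++c(l\vee l',r\wedge r').
\]

\begin{thm}\label{t:weyl}
Suppose that \eqref{e:tails} holds. Then $P(\tau_x>n)=n^{-\theta+o(1)}$ for every
$x\in K$, where
\begin{equation}\label{e:weyl}
 \theta=\min_{I_0,I_1,\ldots\in\cI}\ \sum_{i=0}^\infty2^{-i-1}\big(w(I_i)+D(I_i,I_{i+1})\big).
\end{equation}
\end{thm}

\begin{rem}
Formula \eqref{e:weyl} is a discounted shortest path problem on at most $d^2$ states.
Thus $\theta=\min_IV(I)$, where $V$ is the unique solution of
$2V(I)=w(I)+\min_{I'}\{D(I,I')+V(I')\}$.
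\end{rem}

In many cases the minimum is explicit.

\begin{cor}\label{c:weyl}
Suppose that \eqref{e:tails} holds.
\begin{itemize}
\item[(i)] If $m_p\ne m_{p+1}$ for all $p$, then $\theta=\min_{I\in\cI}w(I)$.
\item[(ii)] If $m_1\le\dots\le m_d$, then $\theta=\min_{I\in\cI}\{w(I)/2+c(I)\}$.
\item[(iii)] If $\alpha_-=\infty$, and $k$ is the largest index with $m_1\le\dots\le m_k$,
then
\[
 \theta=\alpha(d-k)+\min_{1\le r\le k}\{\alpha(k-r)/2+c(1,r)\}.
\]
\end{itemize}
\end{cor}

\begin{proof}
Removing an end walker from a range lowers $c$ by at most $\alpha-1$. Hence
\begin{equation}\label{e:Dc}
 D(I,I')\ge c(I'),\quad\text{with equality if } l\le l' \text{ and } r'\le r .
\end{equation}
It follows that $\theta\ge\min_Iw(I)/2+\min_{I'}\{w(I')/2+c(I')\}$. In each of the three
cases the two minimizers can be chosen with $l\le l'$ and $r'\le r$. The sequence
$I,I',I',\dots$ then gives equality.
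\end{proof}

For equal drifts, (ii) reduces to $\theta=\frac12\sum_{j=1}^{d-1}\min(j,\alpha)$, in
agreement with the exponents proved or predicted in \citet{DW10,DW12}. The term
$\alpha-1$ has no effect in that case. It is the price of the cascade described in
Section \ref{s:heur}, and the next result shows that finitely many jumps cannot replace
the cascade.

\begin{prop}\label{p:many}
Let $d=7$, $m_1=\dots=m_6<m_7$, $\alpha_+=3$ and $\alpha_-=\infty$. Then $\theta=7$. Let
$\nu_n'$ be the number of $t\le n$ with $\max_f|Z_t^f|>t^{2/5}$. For every $x\in K$ and
every $N$ there is $\delta>0$ such that
\[
 P(\nu_n'\le N\mid\tau_x>n)\le n^{-\delta}\quad\text{for all large } n .
\]
\end{prop}

Without the conditioning, $\sup_n\nu_n'$ is finite almost surely. For Brownian walkers
with the same drifts the exponent is $15/2$.

\subsection*{Proof of Theorem \ref{t:weyl}}
The faces correspond to the gaps $x^f=x_{f+1}-x_f$, $1\le f<d$. The probability that
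$j$ independent Brownian motions with equal variances and no drift stay ordered up to
time $T$ is asymptotic to a constant times $T^{-j(j-1)/4}$ \citep{G99}. Hence $\beta(A)$
is the sum of $j(j-1)/4$ over the maximal runs of consecutive gaps in $A$, where $j$ is the
number of walkers joined by the run. Since $\zeta$ is unbounded, the walk can reach any
$K_L$ in one step, so Remark \ref{r:start} applies.

We consider the following \emph{moves}. For $p\ge2$, the move $p\up$ \emph{opens} gap
$p-1$ and, if $p<d$, \emph{uses} gap $p$. For $p<d$, the move $p\dn$ opens gap $p$ and, if
$p>1$, uses gap $p-1$. The index $\alpha_e$ of a move $e$ is $\alpha_+$ or $\alpha_-$,
according to its direction. The \emph{simple jump} $(s,e,z)$, of size $z>0$, is the pair
$(s,y)$ in which $y$ equals $z$ at the gap opened by $e$, equals $-z$ at the gap used by
$e$, and vanishes elsewhere. For an admissible strategy made of simple jumps let
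\[
 J(\xi)=\sum_j(\alpha_{e_j}z_j-s_j)^++\int_\vep^1\beta(A_\xi(s))\,ds .
\]
By Lemma \ref{l:simple}, both $\theta_*(\vep)$ and $\theta^*(\vep)$ equal the infimum of
$J$. Take $\vep=2^{-N}$ with $N\ge2$, and put
\[
 \Sigma_N(I_0,\dots,I_{N-1})=\sum_{i=0}^{N-1}2^{-i-1}w(I_i)+\sum_{i=1}^{N-1}2^{-i}D(I_{i-1},I_i).
\]
The functions $w$ and $D$ are bounded on $\cI$. In view of Theorem \ref{t:main}, it is
therefore enough to show that
\begin{equation}\label{e:goal}
 \min\Sigma_N\le\inf J\le\min\Sigma_N+C2^{-N}.
\end{equation}

For $I=(l,r)$ let $\cF(I)=\{p\dn: p<l\}\cup\{p\up: p>r\}$. Call a set $\cU$ of moves
\emph{closed} if, for every gap $p\in F_0$,
\[
 p\up\in\cU\text{ implies }(p+1)\up\in\cU,\qquad
 (p+1)\dn\in\cU\text{ implies }p\dn\in\cU .
\]
Let $\beta[\cU]$ be the value of $\beta$ on the set of gaps in $F_0$ that no move in $\cU$
opens.

We prove the first inequality in \eqref{e:goal}. By Lemma \ref{l:simple} we may take a
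simple strategy $\xi$ of finite cost with property \eqref{e:chain}. For $\vep<z<1$ let
$T_e(z)$ be the time of the first jump with move $e$ and size at least $z$, or $\infty$ if
there is none. Put
\[
 \cF_z=\{e: T_e(z)<z\},\qquad \cU_z=\{e: T_e(z)<2z\}.
\]
By \eqref{e:chain}, $\cF_z=\cF(I(z))$ for some pair $I(z)$, and $\cU_z$ is closed. By
\eqref{e:A2}, every gap in $F_-$ is opened by a move in $\cF_z$. Hence $I(z)\in\cI$. For
$z<1/2$ we have $\cU_z\supset\cF_z\cup\cF_{2z}$ and, apart from finitely many $z$,
$\beta(A_\xi(2z))=\beta[\cU_z]$.

Next we spread the cost of a jump $(s,e,z')$ over the levels $z\le z'$. Since
$\alpha_e>2$,
\[
 (\alpha_ez'-s)^+\ge\int_0^{z'}\big(\alpha_e\one\{z>s\}+2(\alpha_e-1)\one\{s/2<z\le s\}\big)\,dz .
\]
Indeed, there is equality for $z'\ge s$, and the difference is $(\alpha_e-2)(s-z')$ for
$s/2\le z'<s$. Summing over the jumps, we obtain
\begin{equation}\label{e:levels}
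 J(\xi)\ge\int_{1/2}^1w(I(z))\,dz+\int_\vep^{1/2}\Phi(z)\,dz,
\end{equation}
where
\[
 \Phi(z)=w(I(z))+2\sum_{e\in\cU_z\setminus\cF_z}(\alpha_e-1)+2\beta[\cU_z].
\]
By Lemma \ref{l:D},
\begin{equation}\label{e:Phi}
 \Phi(z)\ge w(I(z))+2D(I(2z),I(z)).
\end{equation}
Splitting $(\vep,1/2)$ into dyadic intervals and rescaling each of them gives
\[
 J(\xi)\ge2\int_{1/2}^1\Sigma_N\big(I(z),I(z/2),\dots,I(z/2^{N-1})\big)\,dz\ge\min\Sigma_N .
\]

For the second inequality in \eqref{e:goal}, fix $I_0,\dots,I_{N-1}\in\cI$ and write
$\cF^i=\cF(I_i)$. For $1\le i<N$ let $\cU^i$ attain the minimum in Lemma \ref{l:D} for
$(I_{i-1},I_i)$. Put $\cF^N=\emptyset$ and $\cU^N=\cF^{N-1}$. For $e\in\cU^i$ let $j(e,i)$ be
the smallest $j\in\{0,\dots,i\}$ such that $e\in\cF^k$ for all $j\le k<i$.

For $i=N,\dots,1$, let every $e\in\cU^i\setminus\cF^i$ make a jump of size $2^{-j(e,i)}$ at
time $2^{-i}$. At a given time, the upward moves are made from the top down, and the downward
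moves from the bottom up. This strategy has the following property:
\begin{equation}\label{e:done}
 \text{by time $2^{-i}$, every $e\in\cU^i$ has made a jump of size $2^{-j(e,i)}$.}
\end{equation}
This is clear if $e\notin\cF^i$. Otherwise $e\in\cU^{i+1}$ and $j(e,i+1)=j(e,i)$, so it follows by
downward induction on $i$.

Every gap in $F_-$ is opened by a move in $\cF^{i-1}\subset\cU^i$. By \eqref{e:done}, its height
after the jumps at time $2^{-i}$ is at least $2^{-i+1}$. This gives \eqref{e:A2}.

To check \eqref{e:A1}, consider a jump $(2^{-i},p\up,2^{-j})$ with $p<d$; downward moves are
treated in the same way. If $j=i$ and $p\notin F_0$, then \eqref{e:A1} holds because $b^p=1$. In
all other cases $(p+1)\up\in\cU^i$ and $j((p+1)\up,i)\le j$. For $j<i$ this follows from the form
of the sets $\cF^k$, and for $j=i$ from the fact that $\cU^i$ is closed. By \eqref{e:done} and the
order of the moves, gap $p$ already has height at least $2^{-j}$.

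Finally, the cost of a jump $(2^{-i},e,2^{-j})$ is
\[
 \alpha_e2^{-j}-2^{-i}=(\alpha_e-1)2^{-i}+\alpha_e\sum_{k=j}^{i-1}2^{-k-1}.
\]
Each pair $(e,k)$ with $e\in\cF^k$ occurs in exactly one of the last sums. By \eqref{e:done},
$\beta(A_\xi(s))\le\beta[\cU^i]$ for $2^{-i}<s<2^{-i+1}$. The total cost is therefore at most
$\Sigma_N(I_0,\dots,I_{N-1})+C2^{-N}$. \hfill$\square$

\subsection*{Proof of Proposition \ref{p:many}}
Here $\cI$ consists of the pairs $(1,r)$. For $r=1,\dots,7$, the values of $w(I)+2c(I)$ are
$18,16,15,15,16,17,14$. So $\theta=7$ by Corollary \ref{c:weyl}. The values of
$w(I)+2\beta[\cF(I)]$ are $18,16,15,15,16,18,15$.

Let $\vep\le2^{-N-2}$, and take an $\vep$-strategy of finite cost $J_*$ with at most $N$ jumps.
Lemma \ref{l:simple} replaces it by a simple strategy with at most $N$ distinct jump times $s$.
By \eqref{e:Phi} and \eqref{e:Dc}, $\Phi\ge14$. If $z$ lies in none of the intervals $(s/2,s]$,
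then $\cU_z=\cF_z$, and hence $\Phi(z)\ge15$.

For each $z\in(1/2,1)$, at least one of the points $2^{-i}z$, $1\le i\le N+1$, lies in none of
these intervals. So $\Phi\ge15$ on a subset of $(\vep,1/2)$ of measure at least $2^{-N-2}$. By
\eqref{e:levels}, the cost is at least $7-14\vep+2^{-N-2}$, which exceeds $7$ for small $\vep$.

Now apply \eqref{e:upperN} with $\kappa=4/3$ and $\gamma=4/5$, and note that
$\nu_n\le\nu_n'$. \hfill$\square$

\medskip
It remains to prove the two lemmas.

\begin{lem}\label{l:simple}
Every admissible simple strategy satisfies $J^*\le J$. Conversely, let $J_*(\xi)<\infty$. Then
there is an admissible simple strategy $\xi'$, whose jump times are among those of $\xi$, such
that $J(\xi')\le J_*(\xi)$ and
\begin{equation}\label{e:chain}
 \parbox{0.8\textwidth}{every jump $(s,e,z)$ that uses a gap $f$ with $z>b^fs$ is preceded by a
 jump in the same direction, of size at least $z$, that opens $f$.}
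\end{equation}
\end{lem}

\begin{proof}
Let $y$ belong to a simple jump $(s,e,z)$ of walker $p$, with $\alpha_e<\infty$. For small
$\delta$ and large $n$, the event in \eqref{e:Lambda} occurs if $\zeta_p$ has the right sign,
$n^{z-\delta/2}<|\zeta_p|\le n^{z+\delta/2}$, and the other $\zeta$'s are bounded by a constant.
By \eqref{e:tails}, $\Lambda^*(y)\le\alpha_ez$. This proves the first statement.

For $v\in\R^d$ put $\|v\|=\sum_p(\alpha_+v_p^++\alpha_-v_p^-)$. Say that $v$ is \emph{compatible}
with $y$ if, for every gap $f$,
\begin{gather*}
 y^f\le v_{f+1}^+\vee v_f^-,\\
 y^f\le-v_f^+\ \text{ if } v_f^+>v_{f+1}^+,\qquad
 y^f\le-v_{f+1}^-\ \text{ if } v_{f+1}^->v_f^- .
\end{gather*}
We claim that if $\Lambda_*(y)<\infty$, then some compatible $v$ has $\|v\|\le\Lambda_*(y)$.

By \eqref{e:tails} and independence, $X_n=(\ell(\zeta_p)/\log n)_{p\le d}$ satisfies the large
deviation upper bound with speed $\log n$ and rate function $\|\cdot\|$, whose level sets are
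compact. Recall that $Z^f=\mu^f+\zeta_{f+1}-\zeta_f$. If $v$ is not compatible, then for small
$\delta$ and large $n$ the event in \eqref{e:Lambda} keeps $X_n$ out of a neighborhood of $v$. If
this were true for all $v$ with $\|v\|\le\Lambda_*(y)$, the event would confine $X_n$ to a closed
set on which the infimum of $\|\cdot\|$ exceeds $\Lambda_*(y)$. This contradicts
\eqref{e:Lambda}, and the claim follows.

Replace each jump $(s,y)$ of $\xi$, using such a $v$, by the jumps $(s,p\up,v_p^+)$,
$p=d,\dots,2$, followed by $(s,p\dn,v_p^-)$, $p=1,\dots,d-1$. Jumps of size zero are omitted. The
first compatibility condition shows that the heights after these jumps are at least the old ones.
If $p\up$ uses gap $p$, then either $v_p^+\le v_{p+1}^+$, and this gap has just been opened far
enough, or $v_p^+\le-y^p$. In both cases \eqref{e:A1} holds, and the same argument applies to
$p\dn$. The cost does not increase, because $\sum_i(c_i-s)^+\le(\sum_ic_i-s)^+$ for $c_i\ge0$.

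Call a simple jump $(s,e,z)$ \emph{idle} if $z\le h^g\vee(b^gs)$, where $g$ is the gap it opens and
$h^g$ is the height of $g$ before the jump. Deleting an idle jump does not change the right side of
\eqref{e:A1} for any later jump. It changes $A_\xi$ at no more than one point, and by
\eqref{e:A2} it does not change the heights in $F_-$. We delete idle jumps until none is left.

To verify \eqref{e:chain}, let $(s,p\up,z)$ use gap $p$, with $z>b^ps$. By \eqref{e:A1}, an earlier
jump of size at least $z$ opened gap $p$. Its move is $(p+1)\up$ or $p\dn$. In the second case it
used gap $p-1$, and \eqref{e:A1} for that jump shows that $(s,p\up,z)$ is idle. So its move is
$(p+1)\up$. Downward moves are symmetric.
\end{proof}

\begin{lem}\label{l:D}
For $I,I'\in\cI$,
\[
 D(I,I')=\min\Big\{\sum_{e\in\cU\setminus\cF(I')}(\alpha_e-1)+\beta[\cU]:\
 \cU\text{ is closed},\ \cU\supset\cF(I)\cup\cF(I')\Big\}.
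\]
\end{lem}

\begin{proof}
The moves in $\cF(I)\setminus\cF(I')$ contribute the first two terms of $D(I,I')$. The gaps in
$F_0$ that are not opened by $\cF(I)\cup\cF(I')$ are the gaps inside the groups $\Gamma$ in
$\{l\vee l',\dots,r\wedge r'\}$. Suppose that $\cU$ opens $k$ gaps inside $\Gamma$. Since $\cU$ is
closed, these gaps lie at the two ends of $\Gamma$, and the remaining ones join $|\Gamma|-k$
consecutive walkers. The contribution of $\Gamma$ is therefore at least
\[
 (\alpha-1)k+\sum_{j=1}^{|\Gamma|-k-1}\frac j2\ \ge\ \sum_{j=1}^{|\Gamma|-1}\min\{j/2,\ \alpha-1\}.
\]
To get equality, let $k$ be the number of $j<|\Gamma|$ with $j/2>\alpha-1$. If $\alpha=\alpha_+$,
add to $\cF(I)\cup\cF(I')$ the upward moves of the top $k$ walkers of each group $\Gamma$. The
resulting set is closed. Indeed, if the gap above $\Gamma$ is in $F_0$, then the upward move of the
next walker is already in $\cF(I)\cup\cF(I')$. If $\alpha=\alpha_-$, use downward moves instead.
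\end{proof}

\appendix

\section{Brownian estimates}

We use the following result of \citet{BS97}; see also \citet{DB87}. Let $W$ be a standard Brownian
motion in a Euclidean space, and let $Q$ be a nonempty open convex cone that is not the whole space.
Then there is $p>0$ such that, for every $w\in Q$, the quantity
$T^{p/2}P(w+W(t)\in Q\text{ for all } t\le T)$ has a finite positive limit as $T\to\infty$.

The Brownian motion $B$ of Section \ref{s:ass} may be degenerate. Write $B=\sigma W$, with $\sigma$
symmetric. If $\sum_{f\in F_0}c_fZ^f$ has variance zero, then $\sum c_fa_f=0$, because $Z$ is not
concentrated on a hyperplane. Hence $(x^f)_{f\in F_0}$ lies in the range of $\sigma$ for every
$x\in\R^d$. Taking $x\in K_1$, we find $w$ with $(\sigma w)^f\ge1$ for all $f\in F_0$.

For nonempty $A\subset F_0$ the cone $Q=\{u: (\sigma u)^f>0\text{ for all } f\in A\}$ contains $w$.
For small $\delta>0$, $g_A(T)$ lies between the survival probabilities in $Q$ from $\delta w$ and
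from $w$. This proves \eqref{e:beta}, with $\beta(A)=p/2$.

The next lemma rests on a change of measure that is standard in persistence problems; see
\citet{AD13}.

\begin{lem}\label{l:BM}
Let $A\subset F_0$ and $\eta>0$. For all large $R$,
\[
 P\Big(\min_{t\le R}B^f(t)>-1\text{ and } B^f(R)>\sqrt R\text{ for all } f\in A\Big)>R^{-\beta(A)-\eta}.
\]
\end{lem}

\begin{proof}
Denote the probability by $\pi_R$. For $R\ge1$, on the event that defines $g_A(R)$, the process
$B(t)+2t\sigma w/\sqrt R$ has both required properties. By the Cameron--Martin theorem, the law of
$W(t)+2tw/\sqrt R$ on $[0,R]$ has a density with respect to the law of $W$. The moments of this
density are finite and do not depend on $R$. H\"older's inequality gives
$g_A(R)\le C_q\pi_R^{1-1/q}$ for every $q>1$. Take $q$ large and use \eqref{e:beta}.
\end{proof}

\end{document}
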